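# Real Time on Cellular Automata: One Dimension per Mark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean and Poupet showed that a 2-dimensional cellular automaton (CA) can try, in real time, all positions of one mark in the input of a 1-dimensional real time CA. We show that $k$ additional dimensions handle $k$ marks, starting from any dimension. Fewer do not suffice unless the Strong Exponential Time Hypothesis fails.

We then consider whether a dimension adds any power at all. Unless the satisfiability of circuits with $s$ inputs can be decided in time $2^{O(\sqrt s)}$ times a polynomial, real time in dimension $d$ is strictly weaker than linear time in dimension $d$, which is strictly weaker than real time in dimension $d+1$. Finally, if real time is the same in dimensions 1 and 2, then it contains every language decidable simultaneously in polynomial time and space $n^{1-\varepsilon}$.

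## 1 Introduction

The study of cellular automata as language recognizers with parallel input goes back to Smith [17], and some of its first questions are still open. It is not known whether real time is weaker than linear time, or whether real time languages are closed under reversal or concatenation. Ibarra and Jiang [8] showed that closure under reversal is equivalent to the equality of the two time classes, and that it implies closure under concatenation.

The role of the dimension is also unknown. With sequential input, each dimension increases the power of real time [3]. With parallel input this is open even for dimensions 1 and 2 [5, Problem 26], [18]. Grandjean and Poupet [6] proved that erasing one mark from the words of a 1-dimensional real time language gives a 2-dimensional real time language. They extended this to $k$ marks under the assumption that the two classes are equal. They also left open whether marking a fixed proportion of the input helps real time recognition, and whether the concatenation of two real time languages can be recognized in linear time.

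This article proves the $k$-mark statement in dimension $d+k$ with no assumption (Theorem 11), and shows that this dimension is optimal under the Strong Exponential Time Hypothesis (Theorem 12). It then answers all the questions above under a single hypothesis, much weaker than the Exponential Time Hypothesis. In particular, Theorem 14 gives

$$\mathrm{CA}_1(n)\subsetneq \mathrm{CA}_1(\mathrm{lin})\subsetneq \mathrm{CA}_2(n)\subsetneq \mathrm{CA}_2(\mathrm{lin})\subsetneq \mathrm{CA}_3(n)\subsetneq\cdots$$

We know of no earlier derivation of these separations from a standard hypothesis. They remain conditional: we do not prove $\mathrm{CA}_1(n)\neq\mathrm{CA}_2(n)$ outright.

Section 2 fixes definitions and tools. Section 3 gives a normal form for real time, which replaces the markers and the central compression of [6]. Section 4 shows how the plane can repeat a 1-dimensional real time computation quickly when only the end of its input changes. Section 5 proves the main theorems. Section 6 derives consequences, and ends with an unconditional upper bound on the whole hierarchy.

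## 2 Definitions

### 2.1 Cellular Automata and Languages

**Definition 1 (Cellular Automaton).** A $d$-dimensional CA consists of a finite set of states $Q$, a finite neighborhood $\mathcal N\subset\mathbb Z^d$ and a rule $\delta:Q^{\mathcal N}\to Q$, applied synchronously to all cells of $\mathbb Z^d$. It has a quiescent state $q_0$, which a cell keeps if it sees only $q_0$. Unless stated otherwise, $\mathcal N$ is the Moore neighborhood $\{-1,0,1\}^d$.

An input $w=w_0\ldots w_{n-1}$ over $\Sigma\subseteq Q\setminus\{q_0\}$ is written on the cells $(i,\mathbf 0)$, and all other cells are quiescent. We disregard the empty input. A *verdict* is a value yes or no that a cell, once it has obtained it, keeps forever.

**Definition 2 (Real and Linear Time).** A language $L$ is in $\mathrm{CA}_d(n)$ if, for some $d$-dimensional CA, the origin is in an accepting state at time $|w|-1$ exactly when $w\in L$. It is in $\mathrm{CA}_d(\mathrm{lin})$ if, for some such CA and some integer $K$, the origin has the correct verdict by time $K|w|$.

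We omit the index when $d=1$. By linear acceleration [12], $\mathrm{CA}(\mathrm{lin})$ and $\mathrm{CA}_2(\mathrm{lin})$ are the classes written $\mathrm{CA}(2n)$ and $\mathrm{CA}_2(2n)$ in [6].

**Definition 3 (Marks).** A letter $(u,1)$ of $\Sigma\times\{0,1\}$ is *marked*. For $L\subseteq(\Sigma\times\{0,1\})^*$, let $\widetilde L$ be its projection on $\Sigma^*$. For a class $\mathcal C$, let $\exists^k\mathcal C$ be the class of all $\widetilde L$ such that $L\in\mathcal C$ and the words of $L$ have at most $k$ marks.

The main theorem of [6] reads $\exists^1\mathrm{CA}(n)\subseteq\mathrm{CA}_2(n)$. We write $w^{(i)}$ for $w$ marked at position $i$ only, with the convention that $w^{(i)}$ has no mark if $i\ge|w|$.

### 2.2 Hypotheses

Circuit-SAT asks whether a Boolean circuit with $s$ inputs, described by $g\geq s$ bits, is satisfiable. We use two hypotheses on deterministic algorithms.

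- **(W)** Circuit-SAT cannot be decided in time $2^{O(\sqrt s)}g^{O(1)}$.
- **(S)** For no $\varepsilon>0$ can Circuit-SAT be decided in time $2^{(1-\varepsilon)s}g^{O(1)}$.

The Exponential Time Hypothesis implies (W), and its strong version implies (S) [10]. Hypothesis (W) also follows from $\mathrm{FPT}\ne\mathrm W[1]$, since the existence of a $k$-clique in an $n$-vertex graph is expressed by a circuit with $k\lceil\log n\rceil$ inputs, and $\sqrt{k\log n}\le k+\log n$. Logarithms are in base 2.

### 2.3 Tools

We use layers, signals and firing squad synchronization in the usual way. A line of cells can simulate a multitape Turing machine step by step, with the heads kept at the origin [3]. Hence $\mathrm{CA}_d(\mathrm{lin})$ contains all languages decided by such a machine in linear time. It is also closed under *linear reductions*, that is, many-one reductions computed by such a machine in linear time: compute the image, synchronize its cells, and start the second automaton.

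The classes of Definition 2 are closed under Boolean operations and inverse letter-to-letter morphisms, and they contain the regular languages. Languages of $\mathrm{CA}_d(\mathrm{lin})$ can be decided sequentially in time $O(n^{d+1})$.

For a binary word $p$, let $\overline p$ be $p$ with each bit doubled, followed by $01$.

**Lemma 4.**

1. *(Padding)* If $L\in\mathrm{CA}_d(\mathrm{lin})$ and $\diamond$ is a new letter, there are an integer $K$ and a language $L^\diamond\subseteq L\diamond^*$ in $\mathrm{CA}_d(n)$ that contains $w\diamond^N$ whenever $w\in L$ and $N\ge K|w|$.
2. *(Prefixes)* If $X\in\mathrm{CA}_d(n)$, the language of words having a prefix in $X$ is in $\mathrm{CA}_d(\mathrm{lin})$.
3. *(Splitting marks)* $\exists^{k+k'}\mathrm{CA}_d(n)\subseteq\exists^k\exists^{k'}\mathrm{CA}_d(n)$.

*Proof.* (1) Run the automaton for $L$, treating $\diamond$ as $q_0$. Accept if the input is in $\Sigma^+\diamond^*$ and the verdict yes has been obtained.

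(2) The state of the origin at time $j$ depends only on $w_0\ldots w_j$. The origin therefore sees the answers for all prefixes in turn, and a signal from the right end tells it when to stop.

(3) As in [6], use two kinds of marks. The words with at most $k$ marks of the first kind and at most $k'$ of the second, which belong to the given language when the two kinds are merged, form a real time language. Erase the second kind, then the first. ∎

When a marked language is padded, $\diamond$ counts as an unmarked letter.

The next lemma is a clocked form of the classical universal simulation [1]. It will let us apply an assumption an unbounded number of times while keeping control of the constants.

**Lemma 5 (Complete Language).** For each $d$ there is a binary language $U\in\mathrm{CA}_d(\mathrm{lin})$ with the following property. For every binary $L\in\mathrm{CA}_d(\mathrm{lin})$ there are a word $e$ and an integer $c\ge1$ such that

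$$w\in L\iff e\,0^N1\,w\in U\qquad\text{whenever } N\ge c|w|.$$

*Proof.* Let $e$ be a self-delimiting description of an automaton. One fixed CA, given $e$ and $w$, simulates it as follows. It chooses a length $\sigma$, depending only on $e$, that leaves room to store $e$ and apply its rule, and it spreads the letters of $w$ at distance $\sigma$. It then covers the space with cubes of side $\sigma$, growing outwards from the origin, each new cube receiving a copy of $e$ from a neighbor.

A cube represents one cell. It stores the last two states of that cell and the simulated time modulo 3. It performs step $t+1$ once all neighboring cubes exist and have completed step $t$. Building a cube and performing a step each take a time bounded in terms of $e$. So step $t$ of the origin is complete by time $c_e(|w|+t)$, for some constant $c_e$.

On input $e0^N1w$, the automaton for $U$ separates the three parts in linear time. It runs this simulator for $N$ steps, measured by a signal on another layer, and accepts if the simulated origin has answered yes. Inputs of any other form are rejected. The total time is linear, with a constant independent of $e$. If $e$ decides $L$ in time $Kn$, then $c=\lceil c_e(K+1)\rceil$ works. ∎

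## 3 One-Way Automata

### 3.1 A Normal Form for Real Time

**Definition 6 (One-Way Automaton).** A *one-way automaton* is a CA with neighborhood $\{-2,-1,0\}\times\{-1,0,1\}^{d-1}$. It decides $L$ in linear time if, for some $K$, the cell $(n-1,\mathbf 0)$ has the correct verdict by time $Kn$ on every input of length $n$.

We call *slice* $j$ the set of cells with first coordinate $j$. Negative slices stay quiescent, and slice $j$ depends only on $w_0\ldots w_j$.

If $a(x,\mathbf y,t)$ is the evolution of a CA with the Moore neighborhood, then

$$b(j,\mathbf y,t)=a(j-t,\mathbf y,t)\tag{1}$$

is the evolution of a one-way automaton with the same table, and conversely. The origin at time $n-1$ corresponds to the cell $(n-1,\mathbf 0)$ at time $n-1$.

In dimension 1 the following lemma is classical [2], and multidimensional one-way models were studied by Terrier [18]. We do not claim the simulations of this section as new, but we prove them in the form that we need.

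**Lemma 7.** A language is in $\mathrm{CA}_d(n)$ if and only if a $d$-dimensional one-way automaton decides it in linear time.

*Proof.* Given a real time CA, apply (1) and add a signal that leaves the first letter and reaches $(j,\mathbf 0)$ at time $j+1$. When it arrives, the cell takes its verdict from its own state at time $j$.

Conversely, let $b$ be the evolution of a one-way automaton with a verdict by time $Kn$, and put $c=3K$. For $\mathbf Y\in\mathbb Z^{d-1}$ and $r\ge1$, the *record* $\beta(j,\mathbf Y,r)$ lists the states $b(j',\mathbf y,t)$ for

$$j'\in\{j-1,j\},\qquad \mathbf y\in c\mathbf Y+\{0,\ldots,c-1\}^{d-1},\qquad c(r-1)\le t\le cr .$$

The record $\beta(j,\mathbf Y,0)$ lists the initial states of the same cells. There are finitely many possible records.

The record $\beta(j,\mathbf Y,r+1)$ is a fixed function of the records

$$\beta(j,\mathbf Y',r)\quad\text{and}\quad\beta(j-2,\mathbf Y',r+1),\qquad \|\mathbf Y'-\mathbf Y\|_\infty\le1.$$

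Indeed, the former give slices $j-1$ and $j$ at time $cr$, and the latter give slices $j-3$ and $j-2$ during the next $c$ steps. In these steps information moves by at most $c$ in the other coordinates. Call this function the *update*.

We build a one-way automaton in which, for $0\le j<n$, the cell $(j,\mathbf Y)$ holds $\beta(j,\mathbf Y,t-\lfloor j/2\rfloor)$ at each time $t>\lfloor j/2\rfloor$. Slice $j$ is then called *active*. Before that, its cells keep their initial states. Cells on the input axis also keep their letter and show whether their slice is active. Off the axis, the record containing only $q_0$ is identified with the quiescent state.

Slice $j$ must perform an update exactly when $j\le1$ or slice $j-2$ is already active, and in that case slice $j-2$ holds the required records. Cells with $\|\mathbf Y\|_\infty\le1$ test this condition on the axis cells that they see. They also see the letters that determine the records with $r=0$. All other cells always apply the update. If their slice is not yet due, they see only quiescent cells in slices $j$ and $j-2$, so they correctly stay quiescent.

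At time $n-1$ the cell $(n-1,\mathbf 0)$ holds the record with $r=\lfloor n/2\rfloor$. For $n\ge2$ we have $cr\ge Kn$, so this record contains the verdict. Inputs of length 1 are handled by choosing which letters are accepting states. Now apply (1) backwards. ∎

### 3.2 Linear Time inside Real Time

**Proposition 8.** $\mathrm{CA}_d(\mathrm{lin})\subseteq\mathrm{CA}_{d+1}(n)$.

*Proof.* We describe a one-way automaton of dimension $d+1$. At time 1 the first letter is flagged. From then on each letter moves by $(1,-1,0,\ldots,0)$ per step and leaves a copy on every cell it visits.

By time $j+1$, slice $j$ contains the word $w_0\ldots w_j$ on the cells whose second coordinate runs from $-j$ to $0$. The flagged letter arrives last and starts a firing squad on this segment. A slice is a $d$-dimensional array with the Moore neighborhood, so it can then run the linear time automaton on $w_0\ldots w_j$ and send the verdict to $(j,\mathbf 0)$. For $j=n-1$ this takes time $O(n)$, and Lemma 7 applies. ∎

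This links the questions raised in [6].

**Corollary 9.** $\mathrm{CA}(n)=\mathrm{CA}_2(n)$ if and only if $\mathrm{CA}(n)=\mathrm{CA}(\mathrm{lin})=\mathrm{CA}_2(\mathrm{lin})$.

*Proof.* Assume the first equality. Proposition 8 gives $\mathrm{CA}(\mathrm{lin})=\mathrm{CA}(n)$. Any $L\in\mathrm{CA}_2(\mathrm{lin})$ reduces linearly to $L^\diamond\in\mathrm{CA}_2(n)=\mathrm{CA}(n)$, so $L\in\mathrm{CA}(\mathrm{lin})$. The converse is immediate. ∎

## 4 Folded Sweeps

In [6] the plane runs many independent simulations side by side. Here it runs many simulations one after the other, each using the results of the previous ones. Its total time is of the same order as that of a single 1-dimensional run.

Fix a binary language $U\in\mathrm{CA}(n)$. Let $\ell\ge1$, $m=2^\ell$ and $\mu=m(\ell+1)$, and write $\langle i\rangle$ for the $\ell$-bit representation of $i<m$. Every binary word $p$ defines a map $F_p:\{0,1\}^m\to\{0,1\}^m$ by

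$$\text{bit $i$ of }F_p(x)\text{ is }1\iff p\,x\,\langle i\rangle\in U.$$

Put $R(p)=\lceil\sqrt{|p|/\mu}\,\rceil$. Both $F_p$ and $R(p)$ depend on $\ell$, which is determined by the length of $x\langle i\rangle$.

**Lemma 10.** The language of all words $\overline p\,x\,\langle i\rangle$ such that $|p|\ge\mu$ and bit $i$ of the iterate $F_p^{R(p)}(x)$ is $1$ belongs to $\mathrm{CA}_2(\mathrm{lin})$.

The proof combines the description of real time CA by sweeping machines [9] with the parallel evaluation of finite transducers [11]. Write $R=R(p)$ and $N=|p|+m+\ell-1$. Since $|p|\ge\mu$,

$$N\le2|p|,\qquad N/R\le2\mu R,\qquad \mu R^2\le4|p|.\tag{2}$$

### 4.1 Sweeps

Let $b(j,t)$ be the evolution, in the coordinates (1), of the automaton for $U$ on the word $px\langle i\rangle$. This word has length $N+1$, so it is in $U$ exactly when $b(N,N)$ is accepting. Define the *tapes*

$$\tau_j=\big((b(j-1,t),\,b(j,t))\big)_{0\le t<N}.$$

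A *sweep* is one pass over a tape of the following finite transducer: in state $q$, reading $(u,u')$, it writes $(u',q)$ and goes to state $\delta(u,u',q)$. Started on $\tau_j$ in the state given by input letter $j+1$, a sweep writes $\tau_{j+1}$ and ends in state $b(j+1,N)$.

The tape $\tau=\tau_{|p|-1}$ depends on $p$ and $N$, but not on $x$ or $i$. Once $\tau$ is known, $F_p(x)$ is computed by $\mu$ sweeps on three tracks:

- Track 0 holds $\tau$ and is never modified.
- The $m$ sweeps for $x$ write on track 1. The first reads track 0, and the others read track 1.
- For each $i<m$, the $\ell$ sweeps for $\langle i\rangle$ write on track 2. The first reads track 1, and the others read track 2. The final state of the last one gives bit $i$ of $F_p(x)$.

### 4.2 Folding the Tape

*Proof of Lemma 10.* The computation is directed by a multitape machine whose heads are at the origin.

*Preparation.* The machine checks the form of the input and computes $N$ and $R$ in unary. The one-way automaton is run on $p$ for $N$ steps, and the states of the last two cells of $p$ are sent to the origin as they appear. This gives $\tau$.

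Next the automaton draws a strip of height $R$, with a path that goes up the even columns and down the odd ones. The symbols of $\tau$ are sent along this path in order, and each settles on the first free cell. Every column then holds $R$ consecutive symbols, except that the last may end with blanks, which sweeps ignore.

For each track, the word in a column induces a map $Q\to Q$ on the states of the transducer. There are finitely many such maps. So the map can be computed by scanning the column, and it can be stored in the bottom cell. The whole preparation takes time $O(|p|)$.

*One sweep.* A sweep is represented by a token that moves along the bottom row at unit speed. It carries a state $q$, a source track, a target track, and a bit saying whether it must report its result.

At each column the token leaves a copy of this information. It then replaces $q$ by its image under the stored map for the source track and moves on without waiting. The copy travels through the column, performs this part of the sweep and recomputes the stored map for the target track, in at most $4R$ steps. At the end of the tape, a reporting token sends its result back on another layer.

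*One evaluation.* The machine launches the $\mu$ tokens of Section 4.1, waiting $5R$ steps after each. Every token therefore finds every column up to date. The reports come back in order and form the word $F_p(x)$. By (2), the time taken is $O(\mu R+N/R)=O(\mu R)$.

*Iteration.* Track 0 is intact, so the machine can start again with $F_p(x)$ in place of $x$. By (2), $R$ evaluations take time $O(\mu R^2)=O(|p|)$. The machine then reads bit $i$. ∎

## 5 The Power of Dimensions

### 5.1 One Dimension per Mark

**Theorem 11.** For all $d,k\ge1$, $\ \exists^k\mathrm{CA}_d(n)\subseteq\mathrm{CA}_{d+k}(n)$.

*Proof.* By Lemma 4(3) and induction, it is enough to treat $k=1$ for every $d$. Let $L\in\mathrm{CA}_d(n)$ have at most one mark per word. By Lemma 7, a one-way automaton $\mathcal B$ decides $L$ in time $Kn$. We build a one-way automaton with one more coordinate $z$, and call *floor* $z$ the set of cells with that coordinate.

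At time 1 the cell of the first letter creates a token. From then on a copy of the input $w$ rises by one floor per step, and the token moves by $(1,\mathbf 0,1)$ per step. For $z<n$, floor $z$ receives $w$ at time $z+1$ with the token on position $z$, and it starts simulating $\mathcal B$ on $w^{(z)}$. Floor 0 also simulates $\mathcal B$ on the unmarked word. By time $(K+1)n$ all the cells $(n-1,\mathbf 0,z)$ with $0\le z<n$ have their verdicts.

Each cell $(j,\mathbf 0,j)$ visited by the token sends a signal down to $(j,\mathbf 0,0)$. The signal waits on each floor for the verdicts there and computes their disjunction. In slice $n-1$ it reaches floor 0 in time $O(n)$ and tells whether $w\in\widetilde L$. By Lemma 7, $\widetilde L\in\mathrm{CA}_{d+1}(n)$. ∎

The matching lower bound splits the variables of a circuit into groups, as is usual in reductions from satisfiability [19].

**Theorem 12.** If $\exists^k\mathrm{CA}_d(n)\subseteq\mathrm{CA}_D(\mathrm{lin})$ for some $d,k,D\ge1$, then Circuit-SAT can be decided in time

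$$2^{\,s(D+1)/(d+k+1)}\,g^{O(1)}.$$

Hence under (S) the dimension in Theorem 11 cannot be lowered, for any $d$ and $k$, even if linear time is allowed.

*Proof.* Let $j=d+k-1$. By Lemma 4(3) and Theorem 11,

$$\exists^j\mathrm{CA}(n)\subseteq\exists^k\mathrm{CA}_d(n)\subseteq\mathrm{CA}_D(\mathrm{lin}).$$

After adding at most $j+1$ dummy inputs, split the inputs of a circuit $\Gamma$ into $j+2$ groups of $r$, and put $M=2^r$. Fix a one-tape machine which, given $\Gamma$ and values for the first $j+1$ groups, tries all values of the last group. For some constant $\gamma$ it uses space at most $g^\gamma$ and time at most $Mg^\gamma$. Put

$$W_\Gamma=\Gamma\,\#\,(0^M\#)^j\,0^{Mg^\gamma}.$$

One mark in each of the $j$ fields $0^M$ specifies values for the first $j$ groups. Let $L$ consist of the words $W_\Gamma$, marked in this way, for which these values extend to a satisfying assignment.

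We claim that $L\in\mathrm{CA}(\mathrm{lin})$. In linear time, a multitape machine checks the form of the input, reads the $j$ values and writes $M$ zones of length $g^\gamma$. Each zone contains $\Gamma$, the $j$ values, and its own value for group $j+1$. All zones then run the one-tape machine in parallel, and a signal collects the results. This takes time $O(Mg^\gamma)=O(|W_\Gamma|)$.

The language $L^\diamond\in\mathrm{CA}(n)$ has $j$ marks per word, so its projection is in $\mathrm{CA}_D(\mathrm{lin})$. This projection contains $W_\Gamma\diamond^{K|W_\Gamma|}$ exactly when $\Gamma$ is satisfiable. Sequential simulation decides this in time $M^{D+1}g^{O(1)}$, and $M=O(2^{s/(d+k+1)})$. ∎

### 5.2 Strictness of the Hierarchy

Let $(\mathrm E_d)$ be the statement that one mark can be erased without changing the dimension:

$$\exists^1\mathrm{CA}_d(\mathrm{lin})\subseteq\mathrm{CA}_d(\mathrm{lin}).$$

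The next lemma eliminates a logarithmic number of existential variables at a time. Amplifications of this kind are known for sequential machines [13, 20], and the closest one is due to Salamon and Wehar [16]. Here each round costs only a fixed constant factor, which gives the square root in the exponent.

**Lemma 13.** If $(\mathrm E_d)$ holds for some $d$, then (W) is false.

*Proof.* Take $U$ from Lemma 5, and let

$$V=\{\overline p\,1^r0\,x\ :\ 2^r\le|p|\text{ and }pxy\in U\text{ for some }y\in\{0,1\}^r\}.$$

The word $y$ can be specified by a mark on one of the first $2^r$ positions, and the resulting marked language reduces linearly to $U$. So $V\in\mathrm{CA}_d(\mathrm{lin})$ by $(\mathrm E_d)$. Let $e$ and $c$ be given by Lemma 5 for $V$.

Say that $p$ *represents* a Boolean function $f$ of $s'$ variables if $f(x)=1\iff px\in U$. Suppose that $p$ represents $f$ and that $|p|\ge s'\ge1$. Put $r=\min(s',\lfloor\log|p|\rfloor)$. For $|x|=s'-r$, the word $\overline p1^r0x$ has length at most $6|p|$. Hence

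$$p'=e\,0^{6c|p|}\,1\,\overline p\,1^r0$$

represents $x\mapsto\bigvee_{y\in\{0,1\}^r}f(xy)$. Moreover $2|p|\le|p'|\le C|p|$, where $C$ depends only on $e$ and $c$.

For a suitable constant $\gamma$, the language of words $\overline\Gamma0^{g^\gamma}1x$ with $\Gamma(x)=1$ is decidable in linear time. By Lemma 5 we can therefore write down, in polynomial time, a word $p_0$ with $s\le|p_0|\le g^{O(1)}$ that represents a given circuit $\Gamma$.

Put $p_{i+1}=p_i'$ as long as variables remain. Since $|p_i|\ge2^i$, round $i$ eliminates at least $i$ variables or all the remaining ones. After $h=O(\sqrt s)$ rounds none is left, and $\Gamma$ is satisfiable exactly when $p_h\in U$. As $|p_h|\le C^hg^{O(1)}$, this can be decided in time $2^{O(\sqrt s)}g^{O(1)}$. ∎

**Theorem 14.** Under (W), for every $d\ge1$,

$$\mathrm{CA}_d(n)\subsetneq\mathrm{CA}_d(\mathrm{lin})\subsetneq\mathrm{CA}_{d+1}(n).$$

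*Proof.* The second inclusion is Proposition 8. By Lemma 13 it is enough to show that either equality implies $(\mathrm E_d)$. Let $L\in\mathrm{CA}_d(\mathrm{lin})$ have at most one mark per word. With new letters $\#$ and $a$, define

$$Z_L=\{w\,\#\,a^i\ :\ i\ge0,\ w^{(i)}\in L\}.\tag{3}$$

This language reduces linearly to $L$, so it is in $\mathrm{CA}_d(\mathrm{lin})$.

Suppose that $\mathrm{CA}_d(n)=\mathrm{CA}_d(\mathrm{lin})$. Then $Z_L\in\mathrm{CA}_d(n)$. Now $w\in\widetilde L$ exactly when $w\#a^{|w|}$ has a prefix in $Z_L$, so $\widetilde L\in\mathrm{CA}_d(\mathrm{lin})$ by Lemma 4(2).

Suppose that $\mathrm{CA}_d(\mathrm{lin})=\mathrm{CA}_{d+1}(n)$. By Theorem 11 the projection of $L^\diamond$ belongs to this class. The map $w\mapsto w\diamond^{K|w|}$ is a linear reduction from $\widetilde L$ to that projection. ∎

### 5.3 If the Plane Does Not Help

Grandjean and Poupet deduced from $\mathrm{CA}(n)=\mathrm{CA}_2(n)$ that polynomially many independent simulations can be done in real time. We show that the same would hold for polynomially long sequential computations.

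**Theorem 15.** Assume that $\mathrm{CA}(n)=\mathrm{CA}_2(n)$.

1. Let $\varepsilon>0$. Every language decided by a deterministic Turing machine in polynomial time and work space $O(n^{1-\varepsilon})$ is in $\mathrm{CA}(n)$.
2. For any fixed deterministic Turing machine, given an input of length $n$ and bounds $S\ge n$ and $T$ on the space and time of the computation, the result can be found in time $S^{O(1)}2^{O(\sqrt{\log T})}$. In particular, $\mathrm{DSPACE}(n)\subseteq\mathrm{DTIME}(2^{O(\sqrt n)})$.

*Proof.* By Corollary 9, $\mathrm{CA}_2(\mathrm{lin})=\mathrm{CA}(n)$. So the language $U$ of Lemma 5 for $d=2$ is in $\mathrm{CA}(n)$, and Section 4 applies to it. Let $e$ and $c$ be given by Lemma 5 for the language of Lemma 10, and put

$$\pi(p)=e\,0^{4c|p|}\,1\,\overline p .$$

If $|p|\ge\mu$, the words $\overline p\,x\langle i\rangle$ have length at most $4|p|$. Therefore

$$F_{\pi(p)}=F_p^{R(p)}\qquad\text{and}\qquad4|p|\le|\pi(p)|\le C|p|$$

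for a constant $C$. Let $|p_0|\ge\mu$ and $p_h=\pi^h(p_0)$. Then $R(p_i)\ge2^i\sqrt{|p_0|/\mu}$, so

$$F_{p_h}=F_{p_0}^{E_h},\qquad E_h\ge2^{h(h-1)/2}\,(|p_0|/\mu)^{h/2},\qquad|p_h|\le C^h|p_0|.\tag{4}$$

Consider a machine with read-only input $w$, coded in binary, and work space $S$. Encode its configurations on $m=2^\ell=\Theta(S+\log n)$ bits, with the position of the input head in binary and with bit 0 saying whether the machine has accepted. Let $F$ be the one-step map, which fixes halting configurations and ill-formed words. Let $x_0$ be the initial configuration.

The language of words $\overline w\,x\langle i\rangle$ such that bit $i$ of $F(x)$ is 1 is decidable in linear time. Let $e_0$ and $c_0$ be given for it by Lemma 5, and put

$$p_0=e_0\,0^{c_0(|\overline w|+\mu)}\,1\,\overline w.$$

Then $F_{p_0}=F$ and $n+\mu\le|p_0|=O(n+\mu)$. If the machine halts within $T\le E_h$ steps, it accepts $w$ exactly when $p_h\,x_0\langle0\rangle\in U$.

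For (1), we may assume that $\varepsilon<1$ is rational. Then $\mu=O(n^{1-\varepsilon}\log n)$, so $|p_0|/\mu\ge n^{\varepsilon/2}$ for large $n$. By (4), a constant $h$ gives $E_h\ge T$. The map $w\mapsto p_hx_0\langle0\rangle$ is then a linear reduction to $U$, and the language is in $\mathrm{CA}_2(\mathrm{lin})=\mathrm{CA}(n)$.

For (2), by (4) some $h=O(\sqrt{\log T})$ gives $E_h\ge T$. The word $p_hx_0\langle0\rangle$ has length $O(C^hS\log S)$. It can be built, and tested for membership in $U$, in time polynomial in this length. ∎

The proof uses only that the bits of $F$ form a language of $\mathrm{CA}_2(\mathrm{lin})$. One step of the iteration may therefore be an entire real time computation that hands $n^{1-\varepsilon}$ bits to the next. The polynomial statement of [6] is the case where these bits are $k$ position counters and a flag.

## 6 Consequences

Theorem 15 separates the first two dimensions if small-space computations are hard to speed up. It also separates them if small space is very powerful.

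**Corollary 16.** Each of the following implies $\mathrm{CA}(n)\neq\mathrm{CA}_2(n)$:

1. some language in $\mathrm{DSPACE}(n)$ is not decidable in time $2^{O(\sqrt n)}$;
2. some language in $\mathrm{LOGSPACE}$ is not decidable in time $O(n^2)$;
3. $\mathrm{LOGSPACE}=\mathrm P$.

*Proof.* The first case is Theorem 15(2). The second follows from Theorem 15(1), since $\mathrm{CA}(n)\subseteq\mathrm{DTIME}(n^2)$. The third implies the second by the time hierarchy theorem. ∎

We now turn to the closure questions.

**Corollary 17.** Under (W), for every $d$:

1. There is $Y\in\mathrm{CA}_d(n)$ such that $a^+Y\notin\mathrm{CA}_d(\mathrm{lin})$. In particular, neither $\mathrm{CA}_d(n)$ nor $\mathrm{CA}_d(\mathrm{lin})$ is closed under concatenation.
2. $\mathrm{CA}_d(n)$ is not closed under reversal.

*Proof.* By Lemma 13 there is $L\in\mathrm{CA}_d(\mathrm{lin})$, with at most one mark per word, such that $\widetilde L\notin\mathrm{CA}_d(\mathrm{lin})$. The reversal of the language $Z_L$ in (3) is in $\mathrm{CA}_d(\mathrm{lin})$. Let $Y\in\mathrm{CA}_d(n)$ be its padded version, with constant $K$. For $N=K(2|w|+1)$,

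$$w\in\widetilde L\iff a^{|w|+1}\#\,w^{\mathrm{rev}}\diamond^N\in a^+Y\iff\diamond^Nw\,\#\,a^{|w|}\text{ has a prefix in }Y^{\mathrm{rev}}.$$

The first equivalence gives $a^+Y\notin\mathrm{CA}_d(\mathrm{lin})$. The second, with Lemma 4(2), gives $Y^{\mathrm{rev}}\notin\mathrm{CA}_d(n)$. ∎

Following [6], let $X^{[\alpha]}$ be the set of words $y\in X$ marked at position $\lfloor\alpha|y|\rfloor$ only. It is proved there that a mark placed anywhere between two distinct proportions of the input does not help real time recognition. Under (W), an exact mark does help.

**Corollary 18.** Under (W), for every rational $0<\alpha<1$ there is a language $X$ with $X^{[\alpha]}\in\mathrm{CA}(n)$ and $X\notin\mathrm{CA}(n)$.

*Proof.* Take $L$ as in the previous proof, with $d=1$. Let $X$ be the set of words $y$ whose prefix of length $\lfloor\alpha|y|\rfloor+1$ is in $Z_L$.

Choose $\eta>0$ with $(1+\eta)\alpha<1$. After folding its work space and applying linear acceleration [9, 12], an automaton confined to its input cells decides $Z_L$ in time $(1+\eta)n+O(1)$. Run it with the marked letter treated as the last one. If the mark is correctly placed, the verdict arrives before real time on all but finitely many inputs. Since $\alpha$ is rational, the position of the mark can be checked in real time by signals [6]. So $X^{[\alpha]}\in\mathrm{CA}(n)$.

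As $n$ increases, $\lfloor\alpha n\rfloor+1$ takes every positive value. Hence $w\in\widetilde L$ exactly when $w\#a^{\lceil2|w|/\alpha\rceil}$ has a prefix in $X$. By Lemma 4(2), $X\notin\mathrm{CA}(n)$. ∎

We end with a separation that needs no hypothesis. It transfers Williams's simulation of time by space [21] to cellular automata, and it rests on the following theorem of Cook and Mertz [4] (see [21, Theorem 2.2]). Consider a tree of height $h$ and fan-in $f$, with $B$-bit values at the leaves and a function from $fB$ bits to $B$ bits at each inner node. Given read access to these data, the value of the root can be computed in space $O(fB+h\log(fB))$.

**Proposition 19.** $\mathrm{CA}_d(\mathrm{lin})\subseteq\mathrm{DSPACE}\big((n\log n)^{d/(d+1)}\big)$. Consequently, some language recognized with no time bound by a 1-dimensional CA confined to its input is not recognized in linear time in any dimension.

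*Proof.* Cut the space into cubes of side $\sigma=\Theta\big((n\log n)^{1/(d+1)}\big)$. The content of a cube at time $t+\sigma$ is a function of the contents of $3^d$ cubes at time $t$, computable in space $O(\sigma^d)$. Unfolding this recurrence from the cube of the origin gives a tree with $f=3^d$, $B=O(\sigma^d)$ and $h=\lceil Kn/\sigma\rceil$, whose root contains the verdict.

The value of a leaf is read from the input after adding up the displacements along its path, so the tree need not be stored. The total space is $O(\sigma^d+(n/\sigma)\log n)$, which is the stated bound.

All the classes $\mathrm{CA}_d(\mathrm{lin})$ thus lie in $\mathrm{DSPACE}(n/\log n)$. By the space hierarchy theorem [15], this is a proper subclass of $\mathrm{DSPACE}(n)$, which is the class recognized by confined 1-dimensional CA with no time bound [14, 17]. ∎
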